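# How Far the Chain Reaches

Claude

*Autonomous unpublished manuscript*

### The Converse of Adámek's Theorem for Initial Algebras and Terminal Coalgebras

**Abstract.** Adámek (1974) showed that if the transfinite chain $0\to F0\to F^20\to\cdots$ of an endofunctor $F$ converges, then it yields the initial algebra. The converse holds for all endofunctors on sets, but not on graphs. We determine the locally presentable categories on which it holds: they are those satisfying a condition on ordinal-indexed chains that does not mention endofunctors. The condition holds for nominal sets and all Boolean Grothendieck toposes. It fails for posets, cpos, metric spaces and abelian groups, and it holds for modules exactly when the ring is pure semisimple.

For terminal coalgebras the answer is a large cardinal axiom. The dual chain reaches every terminal coalgebra on every locally presentable category if and only if the weak Vopěnka principle holds, that is, if and only if Ord is Woodin. The same equivalence holds for abelian groups alone.

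## 1 Introduction

An inductive data type is the initial algebra for a functor $F$ describing its constructors. The standard way to build it is the *initial-algebra chain* [1]

$$0\to F0\to F^20\to\cdots\to F^\omega 0\to F^{\omega+1}0\to\cdots,$$

which runs through all ordinals and takes colimits at limit stages. If one of its steps is invertible, the initial algebra has been found. Wißmann and Milius [19] gave another construction for accessible functors on locally presentable categories, namely a single colimit of small recursive coalgebras. For those functors both constructions succeed. We ask what happens when nothing is assumed about the functor:

> *If an initial algebra exists, does the chain find it?*

For set functors it does [16], and for graphs it need not [7]. Here is a simple example. Let $D_\alpha$ be the tree of finite strictly decreasing sequences of ordinals below $\alpha$, with an edge from each sequence to its one-step extensions. There is a homomorphism $D_\beta\to D_\alpha$ only if $\beta\le\alpha$. For a graph $Y$, let $FY$ be the first $D_\alpha$ that has no homomorphism to $Y$. If there is no such tree, let $FY$ be the terminal graph $1$. An $F$-algebra is then just a graph with a chosen loop, so $1$ is the initial algebra. The chain, however, runs through all the trees $D_\alpha$ and never stops.

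This example depends on objects with no morphisms between them. It says nothing about posets or abelian groups, where constant maps exist. We show that an obstruction of the same kind can first appear at a limit stage of the chain, and that these obstructions account for every failure.

### 1.1 Overview of the Contribution

Call the initial-algebra chain *complete* on a category if it converges for every endofunctor that has an initial algebra. Completeness of the terminal-coalgebra chain is defined dually.

Consider a chain $(Z_\alpha)$ indexed by all ordinals. A morphism $X\to Z_0$ *settles* if some $Z_\beta$ receives a morphism under $X$ from every $Z_\gamma$. The *settling condition* says that a morphism from the colimit of a possibly empty chain settles whenever all its restrictions do.

**Theorem A** (Theorem 3.14). *The initial-algebra chain is complete on a locally presentable category if and only if the category satisfies the settling condition.*

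The condition is sufficient in every category with colimits of chains. Necessity is the harder direction. From an arbitrary failure of the condition we build a functor whose chain diverges, and we then have to construct its initial algebra by other means. For this we prove an initial algebra theorem based on recursive coalgebras with split structure (Theorem 3.5).

**Theorem B** (Section 4). *The initial-algebra chain is complete on every Boolean Grothendieck topos, and in particular on nominal sets. It is not complete on posets, cpos, topological spaces, metric spaces, complete metric spaces, groups, abelian groups, or the topos of trees. It is complete on the left modules over a ring if and only if the ring is left pure semisimple.*

**Theorem C** (Theorem 5.3). *The terminal-coalgebra chain is complete on all locally presentable categories if and only if the weak Vopěnka principle holds. The same is true for graphs alone, and for abelian groups alone.*

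*Structure of this paper.* Section 2 collects preliminaries. Sections 3, 4 and 5 prove Theorems A, B and C. Section 6 compares the chain with the construction of Wißmann and Milius, and Section 7 concludes.

### 1.2 Foundations

Our statements quantify over all endofunctors of a large category. We therefore work in Gödel–Bernays set theory with global choice. Readers who prefer a Grothendieck universe may use one instead. Categories are locally small. The proofs are classical and have not been mechanized.

### 1.3 Related Work

Trnková, Adámek, Koubek and Reiterman [16] proved that the chain converges for functors that have a fixed point and preserve a suitable class of monomorphisms. This gives completeness on sets and on vector spaces; see [3, 4]. Kelly [12] gave a general treatment of such transfinite constructions. The dual chain was studied by Barr [8], and Adámek and Koubek [2] proved it complete on sets.

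The closest work is that of Adámek and Trnková [7]. They proved both chains complete on many-sorted sets and presented counterexamples of both kinds on graphs. We claim no novelty for counterexamples on graphs, or for the device of sending all sufficiently rich objects to $1$. Theorem C shows that a counterexample for terminal coalgebras can exist only where the weak Vopěnka principle fails. We know of no earlier characterization of the categories on which the initial-algebra chain is complete.

Constructions that avoid the chain were given by Adámek, Milius and Moss [3], Wißmann and Milius [19], and Urbat and Wißmann [17]. Constructive forms of the chain are due to Pitts and Steenkamp [13] and van den Berg [9]. Our use of recursive coalgebras follows [10, 19].

The weak Vopěnka principle comes from [6], and Wilson [18] determined its strength. For abelian groups we use an embedding due to Przeździecki [15]. Our proof for modules uses tree modules and a diagonalization of a kind familiar in set-theoretic module theory; see [11].

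## 2 Categorical Preliminaries

We refer to [5] for locally presentable categories. They are complete and cocomplete.

**Notation 2.1.** A *chain* is a diagram indexed by an ordinal, possibly $0$. A *long chain* is a functor $Z\colon\mathrm{Ord}\to\mathscr C$, with connecting morphisms $z_{\alpha,\beta}$. For $x\colon X\to Z_\alpha$ and $\beta\ge\alpha$ we put $x_\beta=z_{\alpha,\beta}\,x$. A morphism $f\colon Z_\gamma\to Z_\beta$ is *under $X$* if $fx_\gamma=x_\beta$. The symbol $\infty$ denotes an element above all ordinals, with $\infty+1=\infty$.

### 2.1 Smallness in a Category

**Definition 2.2.** An object $X$ is *small* if the following holds for all sufficiently large regular cardinals $\lambda$. Whenever the colimit injections of a $\lambda$-chain are split monomorphisms, every morphism from $X$ to the colimit factors through one of them.

**Example 2.3.** Initial objects are small, and so are all objects of a locally presentable category. Every topological space $X$ is small: for $\lambda>|X|$ the image of $X$ lies in one member of the chain, and split monomorphisms are subspace embeddings.

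### 2.2 Algebra and Coalgebra

A *coalgebra-to-algebra morphism*, or *ca-morphism*, from $r\colon R\to FR$ to $b\colon FB\to B$ is a morphism $h\colon R\to B$ with $h=b\circ Fh\circ r$. These morphisms are closed under precomposition with coalgebra morphisms and postcomposition with algebra morphisms. A coalgebra is *recursive* if it has exactly one ca-morphism to each algebra. Limits of algebras and colimits of coalgebras are formed in the base category.

**Lemma 2.4** ([10, Props. 6, 7], [19, Sec. 2.2]).

1. *If $(R,r)$ is recursive, so is $(FR,Fr)$.*
2. *Colimits of recursive coalgebras, formed in the base category, are recursive.*
3. *If $(R,r)$ is recursive and $r$ is invertible, then $(R,r^{-1})$ is an initial algebra.*

Let $\mathscr C$ have colimits of chains. The *initial-algebra chain* of $F$ is the long chain $W$ with $W_0=0$, $W_{i+1}=FW_i$, $w_{i+1,j+1}=Fw_{i,j}$, and $W_j=\operatorname{colim}_{i<j}W_i$ for limit ordinals $j$. It *converges* if some $w_{j,j+1}$ is invertible. All later connecting morphisms are then invertible too. By Lemma 2.4, each coalgebra $(W_i,w_{i,i+1})$ is recursive. The $w_{i,j}$ are coalgebra morphisms. The *terminal-coalgebra chain* is the initial-algebra chain in $\mathscr C^{\mathrm{op}}$.

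## 3 Completeness Theorem

**Definition 3.1.** Let $Z$ be a long chain. A morphism $x\colon X\to Z_\alpha$ *settles at* $\beta\ge\alpha$ if for every $\gamma\ge\alpha$ there is a morphism $Z_\gamma\to Z_\beta$ under $X$. It *settles* if it settles at some $\beta$.

A category with colimits of chains satisfies the *settling condition* if the following holds for every long chain $Z$ and every chain $(X_i)_{i<\delta}$ with colimit $X$, including the case $\delta=0$:

> A morphism $X\to Z_0$ settles provided that all its restrictions $X_i\to Z_0$ settle.

A morphism that settles at $\beta$ also settles at every larger ordinal. By passing to a tail of $Z$, the condition extends to morphisms into any $Z_\alpha$.

We prove sufficiency in Section 3.1 and the initial algebra theorem needed for necessity in Section 3.2. Sections 3.3–3.5 construct the counterexample functor and verify its properties.

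### 3.1 Convergence for a Single Functor

**Theorem 3.2.** *Let $\mathscr C$ have colimits of chains. The initial-algebra chain $W$ of an endofunctor $F$ converges if and only if $F$ has an initial algebra and every identity $\mathrm{id}\colon W_i\to W_i$ settles in $W$.*

*Proof.* Necessity is clear. For sufficiency, let $I$ be the initial algebra. The ca-morphisms $a_i\colon W_i\to I$ form a cocone.

(1) *For every $i$ there are $j(i)>i$ and $h_i\colon I\to W_{j(i)}$ with $h_ia_i=w_{i,j(i)}$.*

Let $\mathrm{id}_{W_i}$ settle at $j>i$, and choose $b\colon W_{j+1}\to W_j$ with $b\,w_{i,j+1}=w_{i,j}$. Then $(W_j,b)$ is an algebra, and $w_{i,j}$ is a ca-morphism into it, because
$$b\circ Fw_{i,j}\circ w_{i,i+1}=b\,w_{i,j+1}=w_{i,j}.$$
Let $h_i\colon I\to(W_j,b)$ be the algebra morphism. Since $h_ia_i$ is also a ca-morphism, it equals $w_{i,j}$.

(2) *There is $e\colon I\to I$ such that, for arbitrarily large $\kappa$, some $g\colon I\to W_\kappa$ satisfies $ga_\kappa=\mathrm{id}$ and $a_\kappa g=e$.*

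Since $\mathscr C(I,I)$ is a set, the morphism $a_{j(i)}h_i$ has the same value $e$ for all $i$ in some unbounded class $S$. We have $ea_i=a_i$ for $i\in S$, and hence for all $i$. It follows that $ee=e$.

Starting as high as we like, choose $i_0<i_1<\cdots$ in $S$ with $j(i_n)\le i_{n+1}$. Put $\kappa=\sup_n i_n$ and $g_n=w_{j(i_n),\kappa}\,h_{i_n}$. Then $a_\kappa g_n=e$, and $g_na_k=w_{k,\kappa}$ for $k\le i_n$. Therefore
$$g_{n+1}e=g_{n+1}\,a_{j(i_n)}\,h_{i_n}=g_n.$$
As $e$ is idempotent, $g_ne=g_n$ for all $n$. So all $g_n$ equal one morphism $g$. Finally, $ga_\kappa w_{k,\kappa}=w_{k,\kappa}$ for all $k<\kappa$, which gives $ga_\kappa=\mathrm{id}$.

(3) Take $\kappa<\kappa'$ with morphisms $g,g'$ as in (2). Then $w_{\kappa,\kappa'}=g'a_\kappa$ has the inverse $ga_{\kappa'}$. A standard argument (cf. [12]) finishes the proof. The morphism $w_{\kappa+1,\kappa'}$ is split epic because $w_{\kappa,\kappa'}$ is invertible. It is split monic because $w_{\kappa+1,\kappa'+1}=Fw_{\kappa,\kappa'}$ is invertible. So it is invertible, and therefore so is $w_{\kappa,\kappa+1}$. ∎

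**Corollary 3.3.** *The initial-algebra chain is complete on every category that satisfies the settling condition.*

*Proof.* We show by induction that $\mathrm{id}_{W_i}$ settles. For $i=0$ and for limit ordinals this is the settling condition. Suppose $\mathrm{id}_{W_i}$ settles at $j$. For $k>i$, choose $f\colon W_k\to W_j$ under $W_i$. Then $Ff\circ w_{k,k+1}\colon W_k\to W_{j+1}$ is under $W_{i+1}$. So $\mathrm{id}_{W_{i+1}}$ settles at $j+1$. ∎

### 3.2 Split Recursive Coalgebras

Call a coalgebra *split* if its structure is a split monomorphism.

**Lemma 3.4.** *Every coalgebra morphism $f$ from a split recursive coalgebra $(R,r)$ to a recursive coalgebra $(R',r')$ is a split monomorphism in $\mathscr C$.*

*Proof.* Choose $a\colon FR\to R$ with $ar=\mathrm{id}$, and let $h$ be the ca-morphism from $(R',r')$ to $(R,a)$. Both $hf$ and $\mathrm{id}_R$ are ca-morphisms from $(R,r)$ to $(R,a)$, so they are equal. ∎

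**Theorem 3.5.** *Let $\mathscr C$ have colimits of chains. An endofunctor $F$ has an initial algebra provided that*

1. *every recursive coalgebra has a coalgebra morphism to a split recursive one, and*
2. *for some limit ordinal $\lambda$, $F$ preserves those colimits of $\lambda$-chains whose injections are split monomorphisms.*

*Proof.* We build a chain of split recursive coalgebras $(R_j,r_j)_{j<\lambda}$ and coalgebra morphisms $c_{i,j}$. Put $(R_{j+1},r_{j+1})=(FR_j,Fr_j)$ and $c_{j,j+1}=r_j$. If $j$ is zero or a limit, apply (1) to the colimit of the earlier coalgebras.

Let $c_j\colon(R_j,r_j)\to(R,r)$ be the colimit of this chain. It is recursive, so each $c_j$ is split monic by Lemma 3.4. By (2), the $Fc_j$ form a colimit. For $i<j$ we have
$$c_{i+1,j+1}=r_j\,c_{i+1,j}=Fc_{i+1,j}\circ Fr_i=Fc_{i,j},$$
and likewise $r\,c_{j+1}=Fc_j$. Thus $r$ is a morphism between two colimit cocones of the chain $(FR_j)_{j<\lambda}$. It is therefore invertible, and Lemma 2.4(3) applies. ∎

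### 3.3 A Functor from a Failure of the Condition

**Assumption 3.6.** Through Proposition 3.13, $\mathscr C$ is complete and cocomplete and does not satisfy the settling condition.

**Lemma 3.7.** *There exist*

- *an ordinal $\delta$ that is zero or a limit,*
- *a chain $(X_i)_{i\le\delta}$ with $X_0=0$ and $X_i=\operatorname{colim}_{k<i}X_k$ for limit ordinals $i\le\delta$,*
- *a functor $Z\colon\mathrm{Ord}\cup\{\infty\}\to\mathscr C$ and a morphism $x\colon X\to Z_0$, where $X=X_\delta$,*

*with the following properties.*

**(N1)** *For every ordinal $\alpha$ there is an ordinal $\beta$ with no morphism $Z_\beta\to Z_\alpha$ under $X$.*

**(N2)** *For every $i<\delta$ there is a morphism $\pi_i\colon Z_\infty\to Z_0$ under $X_i$.*

*Proof.* Fix a long chain $Z$ for which the condition fails, and take a failure $(X_i)_{i<\delta}$, $x\colon X\to Z_0$ with $\delta$ least. Then $\delta$ is not a successor. Replace $X_i$ by $\operatorname{colim}_{k<i}X_k$ for each $i\le\delta$. By minimality of $\delta$, the restrictions of $x$ to the new $X_i$ with $i<\delta$ still settle. After passing to a tail of $Z$, they all settle at $0$. Property (N1) says that $x$ does not settle.

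Fix $i<\delta$. The sets
$$\{fx_\alpha\mid f\colon Z_\alpha\to Z_0\text{ under }X_i\}\subseteq\mathscr C(X,Z_0)$$
are nonempty and decrease as $\alpha$ runs through $\mathrm{Ord}$. So they have a common element $u_i$. Put $Z_\infty=\prod_{i<\delta}Z_0$ and $x_\infty=\langle u_i\rangle_{i<\delta}$. The projections satisfy (N2), and for each $\alpha$ we can choose a morphism $Z_\alpha\to Z_\infty$ under $X$.

To make these choices a cocone, replace $Z_\alpha$ by the coproduct in $X/\mathscr C$ of all $Z_\beta$ with $\beta\le\alpha$, with the inclusions of subcoproducts as connecting morphisms. This does not change $Z_0$. It preserves (N1), since the old and the new $Z_\alpha$ map to each other under $X$. ∎

We fix these data. For $y\colon X_i\to Y$ and $k\le i$, write $y{\restriction}k$ for the restriction of $y$ to $X_k$. For $g\colon Z_\alpha\to Y$, put $g{\restriction}k=(gx_\alpha){\restriction}k$.

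**Definition 3.8.**

1. The *tree* of an object $Y$ is the set $TY=\coprod_{i\le\delta}\mathscr C(X_i,Y)$. A node $y\colon X_i\to Y$ has *height* $|y|=i$.

2. The *label* $\ell(y)$ is $0$ if $|y|<\delta$. If $|y|=\delta$, it is the least ordinal $\alpha$ such that $y$ does not factor through $x_\alpha$, and it is $\infty$ if there is no such ordinal.

3. A *subtree* is a subset $L\subseteq TY$ that contains the node of height $0$, is closed under restriction, and contains every node of limit height whose proper restrictions all lie in $L$.

4. A *tree map* between subtrees of $TY$ and $TY'$ is a function that preserves heights, commutes with restriction, and does not decrease labels.

5. For a subtree $L$, let $\Phi L$ be the universal object equipped with morphisms $\iota_y\colon Z_{\ell(y)}\to\Phi L$, for $y\in L$, such that
$$\iota_y{\restriction}(k+1)=\iota_{y\restriction k}{\restriction}(k+1)\qquad\text{for all }k<|y|.\tag{3.1}$$
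This is a small colimit. A tree map $t$ induces $\Phi t$, given by $\Phi t\circ\iota_y=\iota_{t(y)}\circ z_{\ell(y),\ell(t(y))}$.

6. Every $f\colon Y\to Y'$ gives a tree map $Tf\colon y\mapsto fy$. We define
$$F=\Phi T\colon\mathscr C\to\mathscr C.$$

Thus $FY$ extends each node of height $k<\delta$ in $Y$ by one step. Over each node of height $\delta$ it attaches the first $Z_\alpha$ that $Y$ lacks there.

**Lemma 3.9.** *For every subtree $L\subseteq TY$, the morphism $m_L\colon\Phi L\to FY$ induced by the inclusion has a retraction $p_L$, given by*
$$p_L\,\iota_y=\begin{cases}\iota_y&\text{if }y\in L,\\ \iota_{y\restriction k}\circ\pi_{k+1}\circ z_{\ell(y),\infty}&\text{if }y{\restriction}k\in L\text{ and }y{\restriction}(k+1)\notin L.\end{cases}$$

*Proof.* If $y\notin L$, the least $i$ with $y{\restriction}i\notin L$ is a successor $k+1<\delta$. So the formula makes sense. We check that it respects (3.1) for $y\notin L$ and $j<|y|$.

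If $j>k$, then $y{\restriction}j$ leaves $L$ at the same place as $y$. The morphisms assigned to these two nodes agree on all of $X$. If $j\le k$, then by (N2) the morphism assigned to $y$ agrees with $\iota_{y\restriction k}$ on $X_{k+1}$. It therefore agrees with $\iota_{y\restriction j}$ on $X_{j+1}$. ∎

### 3.4 The Chain Diverges

A *germ* from $Y$ to a long chain $Z$ is a morphism $v\colon Y\to Z_\alpha$, with $\alpha$ an ordinal. Two such morphisms are identified if they become equal at some later ordinal. Germs can be precomposed with morphisms. Since every set of ordinals is bounded, germs from a small colimit correspond to compatible families of germs.

The next lemma concerns any endofunctor and any long chain in a category with colimits of chains.

**Lemma 3.10.** *Suppose that each germ $v$ from an object $Y$ is assigned a germ $v^\sharp$ from $FY$, and that $(vf)^\sharp=v^\sharp\circ Ff$ always holds. If the initial-algebra chain of $F$ converges, then there are an algebra $(B,b)$ and a germ $v$ from $B$ with $vb=v^\sharp$.*

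*Proof.* We construct compatible germs $v_j$ from $W_j$ such that $v_j^\sharp\,w_{j,j+1}=v_j$. For $j=0$ there is only one germ. At successors put $v_{j+1}=v_j^\sharp$; applying $\sharp$ to the equation for $j$ gives the one for $j+1$. At a limit $j$, let $v_j$ be induced by the earlier germs. For $i<j$ we then have
$$v_j^\sharp\,w_{j,j+1}\,w_{i+1,j}=(v_jw_{i,j})^\sharp=v_{i+1}=v_j\,w_{i+1,j},$$
which proves the equation for $j$. If $w_{j,j+1}$ is invertible, take $b=w_{j,j+1}^{-1}$ and $v=v_j$. ∎

**Proposition 3.11.** *The initial-algebra chain of $F=\Phi T$ does not converge.*

*Proof.* (1) For a germ $v$ from $Y$, let $L_v$ consist of the nodes $y\in TY$ for which $vy=x{\restriction}|y|$ as germs. This is a subtree.

No node of $L_v$ has label $\infty$. Indeed, let $y\in L_v$ have height $\delta$. Choose a representative $v\colon Y\to Z_\alpha$ with $vy=x_\alpha$, and take $\beta$ as in (N1). If $y=gx_\beta$, then $vg\colon Z_\beta\to Z_\alpha$ is under $X$, which is impossible. So $\ell(y)\le\beta$.

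The germs of the identities of the $Z_{\ell(y)}$, for $y\in L_v$, respect (3.1). They induce a germ from $\Phi L_v$. Let $v^\sharp$ be its composite with $p_{L_v}$. Explicitly,
$$v^\sharp\iota_y=\mathrm{id}_{Z_{\ell(y)}}\quad(y\in L_v),\qquad v^\sharp\iota_y=\pi_{k+1}\,z_{\ell(y),\infty}\quad(y\notin L_v),\tag{3.2}$$
with $k$ as in Lemma 3.9. Since $L_{vf}=(Tf)^{-1}[L_v]$, these formulas give $(vf)^\sharp=v^\sharp\circ Ff$.

(2) Suppose the chain converges, and take $(B,b)$ and $v$ from Lemma 3.10. We define compatible nodes $s_k\colon X_k\to B$ for $k\le\delta$. At zero and at limits we use the universal property of $X_k$, and at successors we put
$$s_{k+1}=(b\,\iota_{s_k}){\restriction}(k+1).$$
Suppose the nodes up to $s_k$ are compatible. By (3.1), $(b\,\iota_{s_k}){\restriction}(j+1)=s_{j+1}$ for all $j<k$. The morphisms $X_{j+1}\to X_k$ with $j<k$ are jointly epic, so
$$(b\,\iota_{s_k}){\restriction}k=s_k.$$
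For $k<\delta$ this shows that $s_{k+1}$ extends $s_k$. For $k=\delta$ it shows that $s_\delta$ factors through $x_{\ell(s_\delta)}$, which forces $\ell(s_\delta)=\infty$.

On the other hand, if $k<\delta$ and $s_k\in L_v$, then (3.2) gives
$$vs_{k+1}=(v^\sharp\iota_{s_k}){\restriction}(k+1)=x{\restriction}(k+1).$$
By induction, $s_\delta\in L_v$. This contradicts (1). ∎

### 3.5 The Initial Algebra Exists

**Proposition 3.12.** *Every recursive $F$-coalgebra $(R,r)$ has a coalgebra morphism to a split recursive one.*

*Proof.* For an algebra $B$, let $h_B\colon R\to B$ be the ca-morphism. Put $J_B=\{h_By\mid y\in TR\}$. Let $L_B$ be $J_B$ together with all nodes of limit height whose proper restrictions lie in $J_B$. This is a subtree of $TB$. Its nodes of limit height $i$ correspond bijectively to the compatible families of nodes of $J_B$ of heights below $i$. Every algebra morphism $B'\to B$ induces a tree map $L_{B'}\to L_B$.

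(1) *There is an algebra $(B,b)$ such that, for every algebra morphism $B'\to B$, the map $L_{B'}\to L_B$ is bijective and preserves labels.*

For each pair $y,y'\in TR$ that is separated by some $h_{B'}$, choose such an algebra $B'$. Let $A$ be the product of the chosen algebras. Every algebra morphism $B'\to A$ then induces a bijection $J_{B'}\to J_A$, and hence a bijection $L_{B'}\to L_A$.

For each $y\in L_A$, choose an algebra morphism $B_y\to A$ for which the preimage of $y$ in $L_{B_y}$ has the least possible label. Let $B$ be the wide pullback of these morphisms. Since tree maps do not decrease labels, all the least values are attained in $B$ and in every algebra over $B$. This proves (1).

(2) Put $L=L_B$, and let $q\colon TR\to L$ be the tree map $y\mapsto h_By$. Nodes of limit height are determined by their proper restrictions. Consequently,

$(*)$ two tree maps on $L$ are equal if their composites with $q$ are equal.

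For any algebra $B'$, the two projections of $B\times B'$ give a tree map
$$t_{B'}\colon L\cong L_{B\times B'}\to TB'\qquad\text{with}\qquad t_{B'}\,q=Th_{B'}.$$

Write $m=m_L$ and $p=p_L$, and regard $FB$ as an algebra with structure $Fb$. Define
$$R'=\Phi L,\qquad f=\Phi q\circ r\colon R\to R',\qquad c=Tp\circ t_{FB}\colon L\to TR',\qquad r'=\Phi c\colon R'\to FR'.$$
The morphism $mf=Fh_B\circ r$ is a ca-morphism into $(FB,Fb)$, so it equals $h_{FB}$. Hence $cq=T(p\,h_{FB})=Tf$. Therefore $r'f=\Phi(cq)\circ r=Ff\circ r$, and $f$ is a coalgebra morphism.

(3) *$(R',r')$ is split.* We have $T(bm)\circ c\circ q=T(bmf)=Th_B$. By $(*)$, $T(bm)\circ c$ is the inclusion $L\to TB$. Applying $\Phi$ gives $F(bm)\circ r'=m$. So $p\circ F(bm)$ is a retraction of $r'$.

(4) *$(R',r')$ is recursive.* Let $(B',b')$ be an algebra, and put $k_0=b'\circ\Phi t_{B'}$. Suppose $k\colon R'\to B'$ satisfies $kf=h_{B'}$. Then $Tk\circ c\circ q=t_{B'}\,q$, so $Tk\circ c=t_{B'}$ by $(*)$. Thus
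$$b'\circ Fk\circ r'=k_0.$$
This applies to $k=k_0$, since $k_0f=b'\circ Fh_{B'}\circ r=h_{B'}$. So $k_0$ is a ca-morphism. It also applies to every ca-morphism $k$, because $kf$ is then a ca-morphism out of $R$. In that case it shows $k=k_0$. ∎

**Proposition 3.13.** *If the objects $X_i$ with $i\le\delta$ are small, then $F$ has an initial algebra.*

*Proof.* It remains to verify condition (2) of Theorem 3.5. Choose a regular $\lambda$ that is large enough for all $X_i$. Let $c_j\colon Y_j\to Y$ be a colimit of a $\lambda$-chain with split monic injections. Since $c_j$ has a retraction, $Tc_j$ is injective and preserves labels. By smallness, $TY$ is the increasing union of the images of the $Tc_j$. So the generators $\iota_y$ and the relations (3.1) of $FY$ form the increasing union of those of the $FY_j$. Hence $FY=\operatorname{colim}_jFY_j$. ∎

Corollary 3.3 and Propositions 3.11 and 3.13 together give the main result.

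**Theorem 3.14.** *Let $\mathscr C$ be a complete and cocomplete category in which every object is small, for example a locally presentable category or the category of topological spaces. The initial-algebra chain is complete on $\mathscr C$ if and only if $\mathscr C$ satisfies the settling condition.*

**Remark 3.15.** If the condition fails for $\delta=0$, only the initial object has to be small. Such a failure therefore refutes completeness in any complete and cocomplete category.

## 4 Instances

### 4.1 Categories on Which Both Chains Are Complete

**Proposition 4.1.** *Let $\mathscr C$ be locally presentable, and suppose every object is a coproduct of objects from a fixed set $\mathscr G$. Then both chains are complete on $\mathscr C$.*

*Proof.* Call two objects of a category equivalent if each has a morphism to the other. We show that every slice and every coslice of $\mathscr C$ has only a set of objects up to equivalence.

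A morphism $\coprod_kG_k\to X$ is equivalent to its restriction to a subcoproduct with one summand for each pair $(G_k,\,G_k\to X)$ that occurs. If $X$ is $\lambda$-presentable, a morphism $X\to\coprod_kG_k$ factors through a subcoproduct with fewer than $\lambda$ summands. Add one summand for each member of $\mathscr G$ that occurs. The result is a retract under $X$ of the whole coproduct, and its number of summands is bounded.

In a long chain under $X$, some equivalence class therefore occurs unboundedly often. So every morphism settles, both in $\mathscr C$ and in $\mathscr C^{\mathrm{op}}$. Apply Corollary 3.3. ∎

**Example 4.2.** The proposition covers sets, many-sorted sets and vector spaces, and so recovers the completeness theorems of [2, 7, 16]. It also covers every Boolean Grothendieck topos, including $G$-sets and nominal sets. To see this, well-order the morphisms from a set of generators to a given object, and remove from each image the union of the earlier images. The object is the coproduct of the remaining pieces, and each piece is a subobject of a quotient of a generator.

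### 4.2 Orders and Spaces

Metric spaces are bounded by $1$, with nonexpanding maps. A cpo is a poset with joins of $\omega$-chains. Apart from topological spaces, the categories below are locally presentable [4, 5].

**Proposition 4.3.** *The initial-algebra chain is not complete on any of the following categories: graphs, the topos of trees $\mathsf{Set}^{\omega^{\mathrm{op}}}$, metric spaces, complete metric spaces, posets, cpos, pointed cpos with strict continuous maps, and topological spaces.*

*Proof.* We use the trees $D_\alpha$ from the introduction, which form a long chain under inclusion. The rank of a node of $D_\alpha$ is its last entry, and the root has rank $\alpha$. By induction, a map that sends children to children cannot decrease ranks. Hence:

$(\dagger)$ For $\beta>\alpha$, no map $D_\beta\to D_\alpha$ preserves the child relation.

For graphs and the topos of trees, $(\dagger)$ is a failure of the settling condition with $\delta=0$.

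For the other categories, let $X=\omega\times\omega$ be discrete. It is the colimit of its finite subsets $X_n=n\times n$. Call $\{n\}\times\omega$ *row $n$*, and write $|s|$ for the length of a sequence $s$.

*Metric spaces.* Let $Z_\alpha=X\sqcup\{t_n\mid n<\omega\}\sqcup D_\alpha$. Put distance $\frac12$ between

- $t_n$ and each point of $X_n$,
- each $s\in D_\alpha$ and each point of row $|s|$,
- each $s\in D_\alpha$ and each of its children.

All other distinct points have distance $1$. These spaces are complete. The map $Z_\alpha\to Z_0$ that fixes $X_n$ and sends every other point to $t_n$ is nonexpanding. So each inclusion $X_n\to Z_0$ settles.

The only points within $\frac12$ of every point of row $n$ are the sequences of length $n$. A nonexpanding map $Z_\beta\to Z_\alpha$ under $X$ therefore sends $D_\beta$ to $D_\alpha$ and preserves lengths. It then preserves the child relation as well. By $(\dagger)$, $X\to Z_0$ does not settle.

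*Posets.* Let $Z_\alpha$ have the same points, together with a point $e_s$ for each nonempty $s\in D_\alpha$. The order is generated by placing $t_n$ above $X_n$, each $s$ above row $|s|$, and $e_s$ above both $s$ and its parent. The map that fixes $X_n$ and sends everything else to $t_n$ is monotone, so each $X_n\to Z_0$ settles.

Let $f\colon Z_\beta\to Z_\alpha$ be monotone and under $X$. The only common upper bounds of rows $n$ and $n+1$ are the $e_s$ with $|s|=n+1$. So $f(e_s)=e_{g(s)}$ for a length-preserving map $g\colon D_\beta\to D_\alpha$. Let $u$ be a child of a nonempty $s$. Then $f(s)$ lies above row $|s|$ and below both $e_{g(s)}$ and $e_{g(u)}$. This forces $f(s)$ to be both $g(s)$ and the parent of $g(u)$. Thus $g$ preserves the child relation, and by $(\dagger)$, $X\to Z_0$ does not settle.

These posets have finite height. They are therefore cpos, and monotone maps between them are continuous. For pointed cpos, adjoin a bottom element everywhere. For topological spaces, use the Alexandrov topologies, for which the continuous maps are the monotone ones. In each case Theorem 3.14 applies. ∎

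### 4.3 Modules

A ring is *left pure semisimple* if every left module is a direct sum of finitely presented modules. We need the following facts; see [14], in particular Theorem 4.4.5 and Section 4.5. A positive primitive formula $\varphi$ in one variable defines an additive subgroup $\varphi(Y)$ of each module $Y$. These subgroups are preserved by homomorphisms and commute with products. A ring is left pure semisimple if and only if every left module has the descending chain condition on such subgroups.

**Theorem 4.4.** *The initial-algebra chain is complete on the left modules over a ring if and only if the ring is left pure semisimple.*

*Proof.* Proposition 4.1 gives one direction. For the other, choose a module $M$ with a strictly descending chain $\varphi_0(M)\supsetneq\varphi_1(M)\supsetneq\cdots$, and choose $m_n\in\varphi_n(M)\setminus\varphi_{n+1}(M)$. Let $P=M^\omega$, and let $X\subseteq P$ be the submodule of finitely supported sequences. It is the colimit of the $X_n=M^n$.

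(1) Let $K$ be the proper class of uncountable strong limit cardinals of cofinality $\omega$. For $\kappa\in K$ we have $\kappa^{\aleph_0}=2^\kappa$. There is a function $\varepsilon_\kappa\colon\kappa^\omega\to\{0,1\}$ with the following property:

> For every colouring $c\colon\kappa^{<\omega}\to\mu$ with $\mu<\kappa$, there are $\eta,\eta'\in\kappa^\omega$ such that $\varepsilon_\kappa(\eta)=1$, $\varepsilon_\kappa(\eta')=0$, and $c(\eta{\restriction}n)=c(\eta'{\restriction}n)$ for all $n$.

To construct it, list the colourings in order type $2^\kappa$ and treat them in turn. At each step, $2^\kappa>\mu^{\aleph_0}$ sequences are still unassigned. Two of them have the same sequence of colours, and we assign them $1$ and $0$. Sequences left over at the end receive $0$.

(2) Let $N_\alpha=\{(\kappa,s)\mid\kappa\in K,\ \kappa<\alpha,\ s\in\kappa^{<\omega}\}$. For such a $\kappa$ and $\eta\in\kappa^\omega$, define a homomorphism $j_{\kappa,\eta}\colon P\to P\times M^{N_\alpha}$ as follows. The first component of $j_{\kappa,\eta}(a)$ is $\varepsilon_\kappa(\eta)\,a$. The second has the entry $a_n$ at $(\kappa,\eta{\restriction}n)$ for each $n$, and zero elsewhere.

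Let $Z_\alpha\subseteq P\times M^{N_\alpha}$ be generated by the finitely supported elements and the images of all $j_{\kappa,\eta}$. Extension by zero makes $Z$ a long chain with $Z_0=X$. Let $x=\mathrm{id}_X$. Projection to the first $n$ coordinates of $P$ shows that $X_n\to Z_0$ settles.

(3) *The inclusion $x_\alpha\colon X\to Z_\alpha$ does not extend to $P$.* Suppose $g\colon P\to Z_\alpha$ extends it, and put $z=g(m_0,m_1,\dots)$. For every $k$,
$$z-x_\alpha(m_0,\dots,m_k,0,\dots)=g(0,\dots,0,m_{k+1},\dots)\in\varphi_{k+1}(Z_\alpha).\tag{4.1}$$
Write $z=u+\sum_{l=1}^d j_{\kappa_l,\eta_l}(a^l)$, where $u$ is finitely supported and the pairs $(\kappa_l,\eta_l)$ are distinct. Choose $k$ so large that the indices $(\kappa_l,\eta_l{\restriction}k)$ are distinct, and that $u$ vanishes at them and at the $k$-th coordinate of $P$.

Projecting (4.1) to $(\kappa_l,\eta_l{\restriction}k)$ gives $a^l_k\in\varphi_{k+1}(M)$. Projecting it to the $k$-th coordinate of $P$ gives $\sum_l\varepsilon_{\kappa_l}(\eta_l)\,a^l_k-m_k\in\varphi_{k+1}(M)$. So $m_k\in\varphi_{k+1}(M)$, a contradiction.

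(4) *The morphism $x$ does not settle.* Given $\alpha$, choose $\kappa\in K$ above $|\mathrm{Hom}(M,Z_\alpha)|$, and choose $\beta>\kappa$. Suppose $f\colon Z_\beta\to Z_\alpha$ is under $X$. Colour $s\in\kappa^{<\omega}$ by the restriction of $f$ to the copy of $M$ at $(\kappa,s)$, and take $\eta,\eta'$ from (1). On each summand of $X$, the contributions of equally coloured nodes to $f\circ(j_{\kappa,\eta}-j_{\kappa,\eta'})$ cancel. So this homomorphism $P\to Z_\alpha$ extends $x_\alpha$, contrary to (3).

The settling condition fails, and Theorem 3.14 applies. ∎

**Corollary 4.5.** *The initial-algebra chain is not complete on abelian groups or on groups.*

*Proof.* The ring $\mathbb Z$ is not pure semisimple. The resulting failure of the settling condition persists in groups, since abelian groups form a full subcategory closed under colimits of chains. ∎

## 5 Terminal Coalgebras and the Weak Vopěnka Principle

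The *weak Vopěnka principle* (WVP) states that $\mathrm{Ord}^{\mathrm{op}}$ has no full embedding into the category of graphs [6]. We use three published results.

**Theorem 5.1.**

1. (Wilson [18]) *WVP is equivalent to "Ord is Woodin". It is also equivalent to the statement that there is no sequence of graphs $(A_\alpha)_{\alpha\in\mathrm{Ord}}$ in which a homomorphism $A_\beta\to A_\alpha$ exists exactly when $\alpha\le\beta$.*
2. ([5, Prop. 1.57, Thm. 2.65]) *Every slice of a locally presentable category is locally presentable, and every locally presentable category embeds fully into graphs.*
3. (Przeździecki [15]) *There is a functor $G$ from graphs to abelian groups such that $\mathrm{Hom}(GA,GB)$ is free abelian, with basis the family $(Gf)_{f\colon A\to B}$.*

Theorem 3.14 cannot simply be dualized, because objects of $\mathscr C^{\mathrm{op}}$ need not be small. For abelian groups we therefore need a separate construction.

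**Proposition 5.2.** *If WVP fails, then some endofunctor on abelian groups has a terminal coalgebra although its terminal-coalgebra chain does not converge.*

*Proof.* (1) *The functor.* Take a full embedding $A$ of $\mathrm{Ord}^{\mathrm{op}}$ into graphs, and let $P$ be a single vertex without edges. Every $A_\beta$ is nonempty, so $A_\beta+P$ maps to $A_\beta$. Hence there is no homomorphism $A_\alpha+P\to A_\beta+P$ for $\alpha<\beta$.

The groups $Z_\alpha=G(A_\alpha+P)$ form a diagram over $\mathrm{Ord}^{\mathrm{op}}$, and $\mathrm{Hom}(Z_\alpha,Z_\beta)=0$ for $\alpha<\beta$. The morphisms $GP\to Z_\alpha$ form a cone, and $GP\to Z_0$ is nonzero. So there are compatible nonzero elements $g_\alpha\in Z_\alpha$. Extend the diagram by $Z_\infty=\mathbb Z$, with $1\mapsto g_\alpha$.

For an element $y$ of an abelian group $Y$, define the label
$$\ell(y)=\sup\{\beta\in\mathrm{Ord}\mid f(y)\ne0\text{ for some }f\colon Y\to Z_\beta\}\in\mathrm{Ord}\cup\{\infty\}.$$
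Homomorphisms do not increase labels. Every nonzero element of $Z_\alpha$ has label $\alpha$. This includes $\alpha=\infty$, because $n\cdot\mathrm{id}_{Z_\beta}\ne0$ for $n\ne0$. It follows that
$$\ell(u)=\max\{\alpha_p\mid u_p\ne0\}\qquad\text{for }0\ne u\in\bigoplus_pZ_{\alpha_p}.\tag{5.1}$$

For a subset $L\subseteq Y$, put $\Phi L=\bigoplus_{y\in L}Z_{\ell(y)+1}$, with injections $\iota_y$. Let $FY=\Phi Y$. The morphism $Ff$ sends the summand at $y$ to the summand at $f(y)$ by the connecting morphism of $Z$.

(2) *The chain diverges.* We use the dual of Lemma 3.10. A germ $v\colon Z_\alpha\to Y$ determines an element $y=v(g_\alpha)$, and $\ell(y)\le\alpha$. Let $v^\sharp$ be the germ of $\iota_y\colon Z_{\ell(y)+1}\to FY$. Then $(fv)^\sharp=Ff\circ v^\sharp$. If the chain converged, there would be a coalgebra $(B,c)$ and a germ $v$ with $cv=v^\sharp$. But then $c(y)=\iota_y(g_{\ell(y)+1})$ would have a larger label than $y$.

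(3) *A terminal coalgebra exists.* The category of coalgebras is cocomplete. By the dual of Freyd's initial object theorem, it suffices to map each coalgebra $Y_0$ to a coalgebra whose size is below a fixed bound.

For each $y\in Y_0$, choose a coalgebra morphism out of $Y_0$ that sends $y$ to $0$ if this is possible, and otherwise minimizes the label of the image of $y$. Let $h\colon Y_0\to(Y,c)$ be the wide pushout of these morphisms, and put $L=h[Y_0]$. Then:

$(**)$ Every coalgebra morphism out of $(Y,c)$ is injective on $L$ and preserves the labels of elements of $L$.

Call $S\subseteq L$ *closed* if $c[S]\subseteq\Phi S$. Since $\Phi S$ is a direct summand of $FY$, its elements have the same labels in both groups. So $F(\Phi S)$ is the sum of those summands of $FFY$ that are indexed by elements of $\Phi S$. For closed $S$, it follows that $\Phi S$ is a subcoalgebra of $(FY,Fc)$.

The set $L$ is closed because $h$ is a coalgebra morphism. Thus $ch$ gives a coalgebra morphism $Y_0\to\Phi L$, and it remains to bound $|\Phi L|$.

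Let $p\in L$. By $(**)$ applied to $c$, and by (5.1), the label $\ell(p)=\ell(c(p))$ is either $0$ or $\ell(p')+1$ for some $p'\in L$. So there is no least infinite ordinal among the labels on $L$. All these labels therefore lie in $\omega\cup\{\infty\}$, and every summand of $\Phi L$ has size at most $\mu=\aleph_0+\sup_{n<\omega}|Z_n|$.

Each $p\in L$ lies in a countable closed set $S_p$. This gives a coalgebra $\Phi S_p$ of size at most $\mu$ with a distinguished element $c(p)$. Suppose the pointed coalgebras for $p$ and $p'$ are isomorphic. Then the coequalizer of the two resulting coalgebra morphisms $\Phi S_p\rightrightarrows FY$ identifies $c(p)$ with $c(p')$, and $(**)$ gives $p=p'$.

Hence $|L|$ is at most the number of isomorphism classes of pointed coalgebras of size at most $\mu$. This bounds $|\Phi L|$ independently of $Y_0$. ∎

**Theorem 5.3.** *The following are equivalent.*

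1. *WVP holds, that is, Ord is Woodin.*
2. *The terminal-coalgebra chain is complete on every locally presentable category.*
3. *It is complete on graphs.*
4. *It is complete on abelian groups.*

*Proof.* Assume (1). Let $\mathscr C$ be locally presentable, let $Z\colon\mathrm{Ord}^{\mathrm{op}}\to\mathscr C$ be a diagram, and let $x\colon Z_0\to X$. Suppose $x$ does not settle in $\mathscr C^{\mathrm{op}}$. Then for every $\alpha$ there is a least $\alpha'>\alpha$ with no morphism $Z_\alpha\to Z_{\alpha'}$ over $X$. Put $\alpha_0=0$ and $\alpha_{\xi+1}=(\alpha_\xi)'$, and take suprema at limits. A morphism $Z_{\alpha_\zeta}\to Z_{\alpha_\xi}$ over $X$ exists exactly when $\xi\le\zeta$. A full embedding of $\mathscr C/X$ into graphs now contradicts Theorem 5.1(1).

So every morphism settles in $\mathscr C^{\mathrm{op}}$, and Corollary 3.3 gives (2). Statements (3) and (4) are special cases of (2).

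If (1) fails, a full embedding of $\mathrm{Ord}^{\mathrm{op}}$ into graphs violates the settling condition for the opposite category, with $\delta=0$. So (3) fails by Remark 3.15, and (4) fails by Proposition 5.2. ∎

An inaccessible cardinal $\kappa$ is Woodin exactly when $(V_\kappa,V_{\kappa+1})$ satisfies "Ord is Woodin" [18]. Reading the theorem in this structure gives a characterization of Woodin cardinals.

**Corollary 5.4.** *An inaccessible cardinal $\kappa$ is Woodin if and only if, for every endofunctor on the abelian groups in $V_\kappa$ that has a terminal coalgebra, the terminal-coalgebra chain converges in fewer than $\kappa$ steps.*

## 6 Comparison with the Colimit of Recursive Coalgebras

Let $F$ be any endofunctor on a locally presentable category. For a regular cardinal $\lambda$, let $A_\lambda$ be the colimit of all recursive coalgebras with $\lambda$-presentable carrier. Wißmann and Milius [19] show that $A_\lambda$ is the initial algebra when the category is locally $\lambda$-presentable and $F$ is $\lambda$-accessible. If $\lambda$ may vary, their construction is always complete, for a simple reason.

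**Proposition 6.1.** *$F$ has an initial algebra if and only if the structure of some $A_\lambda$ is invertible. In that case $A_\lambda$ is the initial algebra for all sufficiently large $\lambda$.*

*Proof.* Each $A_\lambda$ is recursive, so one direction is Lemma 2.4(3). Conversely, let $(I,i)$ be an initial algebra. By Lambek's lemma $i$ is invertible, and $(I,i^{-1})$ is recursive. Coalgebra morphisms into $(I,i^{-1})$ are exactly ca-morphisms into $(I,i)$, so it is the terminal recursive coalgebra. Once $I$ is $\lambda$-presentable, it is a terminal object of the diagram defining $A_\lambda$. ∎

By Theorem 3.14, the two constructions reach the same initial algebras exactly when the settling condition holds. On posets, cpos, metric spaces and abelian groups, the colimit of recursive coalgebras reaches initial algebras that the chain misses. The functors that witness this are necessarily not accessible.

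## 7 Conclusions and Future Work

On locally presentable categories, the converse of Adámek's theorem is equivalent to the settling condition. The condition holds in Boolean Grothendieck toposes and for modules over pure semisimple rings. It fails in many categories used in semantics, without any additional set-theoretic hypothesis. The dual statement holds throughout the locally presentable categories exactly when Ord is Woodin.

Two questions remain open. First, can the smallness hypothesis be removed from Theorem 3.14? This would give an exact criterion for the terminal-coalgebra chain on each individual locally presentable category when WVP fails. Second, on which categories does every endofunctor with a fixed point have an initial algebra, as is the case for sets [16]?
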